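\documentclass[a4paper,10pt]{article}
\title{Existence of MDS multidimensional convolutional codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{url}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cc}{\mathcal C}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\df}{d_{\mathrm{free}}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\maketitle

\begin{abstract}
Rosenthal and Smarandache showed in 1999 that MDS convolutional codes in one variable exist for every rate $k/n<1$ and every degree. In two or more variables, codes that meet the corresponding Singleton bound were known only for restricted parameters. In this paper we settle the existence problem. We construct codes whose generalized weights, in the sense of Gorla and Salizzoni, are consecutive integers. For $k<n$ this gives MDS codes of every degree, in any number of variables, over every sufficiently large field. In each fixed characteristic, a field of size polynomial in the Singleton bound suffices. Finally, we show that in at least two variables MDS codes over finite fields exist also for $k=n$, which in one variable is impossible as soon as the degree exceeds one.
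\end{abstract}

\section{Introduction}

The first question about a family of codes is how large the minimum distance can be when the other parameters are given. For linear block codes over large fields, the answer is the Singleton bound, which is met by Reed--Solomon codes. A convolutional code has infinitely many codewords, of unbounded length, and this makes the same question harder.

Rosenthal and Smarandache in~\cite{RS} prove a Singleton bound for convolutional codes and call Maximum Distance Separable (MDS) the codes that meet it. Using algebraic geometry, they show that a general code of rate $k/n<1$ and degree $\delta$ is MDS. In~\cite{SGR} Smarandache, Gluesing-Luerssen, and Rosenthal obtain MDS codes for all these parameters from Reed--Solomon codes, building on the work of Massey, Costello, and Justesen~\cite{MCJ,Jus}.

Multidimensional convolutional codes are free submodules of $\F[x_1,\dots,x_m]^n$. Their algebraic theory goes back to Fornasini and Valcher~\cite{FV} for $m=2$ and to Weiner~\cite{We} for arbitrary $m$. Climent, Napp, Perea, and Pinto establish a Singleton bound for $m=2$, first for rate $1/n$ in~\cite{CNPP12} and then for any rate in~\cite{CNPP16}. They show that it is attained when
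$$n\geq k\binom{\lceil\delta/k\rceil+2}{2},$$
a condition which forces the rate to tend to zero as $\delta/k$ grows. Recently, Abreu, Lieb, Pinto, and Sim\~oes in~\cite{ALPS} consider any number of variables and obtain further families of MDS codes from superregular matrices, again for restricted parameters. As far as we know, for each $m\geq2$ it has remained open whether the bound is attained for all $n,k$, and $\delta$.

The aim of this paper is to answer this question. We prove that an MDS code with parameters $(n,k,\delta)$ in $m$ variables exists over some finite field if and only if $k<n$, or $m\geq2$, or $\delta\leq1$. For $k<n$, every large enough field works.

We also compute the generalized weights of our codes, in the sense of Gorla and Salizzoni~\cite{GS}. While Rosenthal and York~\cite{RY} define generalized weights of a convolutional code through the supports of subspaces of given dimension, in~\cite{GS} dimension is replaced by rank over the polynomial ring. The same distinction appears in our construction. On any $d+k-1$ positions, $d-1$ Reed--Solomon parity checks leave a space of dimension $k$, but this space may well have rank one. We choose the positions so that it has rank $k$, and the checks so that they are invariant under shifts. Over a finite field we need more, namely that the rank does not drop when the variables are evaluated at suitable points. An idea that we take from~\cite{GS} is to reduce to minimal codewords of bounded degree.

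Two other ingredients are adaptations of known arguments. The use of derivatives in Section~5 is a multivariate form of the weight-retaining property of~\cite{MCJ}, as applied in~\cite{Jus,SGR}. The extraction of $p$-th roots in Section~6 is familiar from the study of linear equations in positive characteristic, see Masser~\cite{Mas} and Derksen~\cite{Der}. We give complete proofs of what we need.

We proceed as follows. Section 2 contains the definitions and the Singleton bound. In Section 3 we extend generalized weights to several variables, construct our codes, and study the rank of their generator matrices at points. In Section 4 we bound the size of minimal codewords, and deduce that MDS codes with $k<n$ exist over all large fields and are generic. In Section 5 we show that fields of polynomial size suffice. Section 6 treats the case $k=n$ and completes the classification.

\section{Preliminaries}

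Let $\F$ be a field and let $R=\F[x_1,\dots,x_m]$. We write $\F_q$ for the field with $q$ elements. For $\alpha\in\Z^m$ we let $x^\alpha=x_1^{\alpha_1}\cdots x_m^{\alpha_m}$ and $|\alpha|=\sum_l|\alpha_l|$. The degree of a polynomial, or of a vector of polynomials, is its total degree.

We number the coordinates of $R^n$ from $0$ to $n-1$ and denote the standard basis by $e_0,\dots,e_{n-1}$. A \textbf{position} is a pair $(\alpha,j)$, where $\alpha$ is an exponent vector and $j$ is a coordinate. Its degree is $|\alpha|$. The \textbf{support} of $c=\sum c_{\alpha,j}x^\alpha e_j$ is the set $\supp(c)$ of positions with $c_{\alpha,j}\neq0$, and the \textbf{weight} of $c$ is $\wt(c)=|\supp(c)|$. The support of a set of vectors is the union of their supports. The \textbf{diameter} of a finite set of positions is the largest value of $|\alpha-\alpha'|$ over its elements $(\alpha,j),(\alpha',j')$. We use the same terms for vectors of Laurent polynomials.

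A \textbf{convolutional code in $m$ variables} is a free submodule $\Cc\subseteq R^n$ of rank $k\geq1$. Its \textbf{free distance} $\df(\Cc)$ is the least weight of a nonzero codeword. A \textbf{generator matrix} of $\Cc$ is a $k\times n$ matrix $G$ whose rows are a basis of $\Cc$, and the \textbf{external degree} of $G$ is the sum of the degrees of its rows. The \textbf{degree} $\delta$ of $\Cc$ is the least external degree of a generator matrix. We then say that $\Cc$ is an $(n,k,\delta)$ code. Throughout the paper we let
$$\nu=\left\lfloor\frac{\delta}{k}\right\rfloor,\qquad a=k(\nu+1)-\delta,\qquad N=n\binom{\nu+m}{m},\qquad S(\delta)=N-a+1.$$
Thus $1\leq a\leq k$, and $N$ is the number of positions of degree at most $\nu$.

The following bound is the one studied in~\cite{RS,CNPP16,ALPS}. We recall the proof, since we will need the case of equality.

\begin{theorem}[Singleton bound]\label{thm:singleton}
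If $\Cc$ is an $(n,k,\delta)$ code in $m$ variables, then $\df(\Cc)\leq S(\delta)$. If equality holds, then $\Cc$ contains an $\F$-subspace of dimension $a$ supported on the positions of degree at most $\nu$.
\end{theorem}

\begin{proof}
Take a generator matrix of external degree $\delta$. Let $\nu'\leq\nu$ be the least degree of a row and let $a'$ be the number of rows of degree $\nu'$. These rows span a block code of length $n\binom{\nu'+m}{m}$ and dimension $a'$, so $\df(\Cc)\leq n\binom{\nu'+m}{m}-a'+1$. If $\nu'<\nu$, this is at most $N-n<S(\delta)$. If $\nu'=\nu$, then $\delta\geq k(\nu+1)-a'$, that is, $a'\geq a$.
\end{proof}

A code which meets this bound is called \textbf{MDS}.

\begin{lemma}\label{lem:criterion}
If $\Cc$ has a generator matrix of external degree $\delta$ and $\df(\Cc)\geq S(\delta)$, then $\Cc$ is an MDS code of degree $\delta$.
\end{lemma}

\begin{proof}
When $\delta$ increases by one, $S(\delta)$ increases by one if $\nu$ is unchanged, and by at least $n-k+1$ otherwise. Hence $S$ is strictly increasing, and $\Cc$ cannot have degree less than $\delta$ by Theorem~\ref{thm:singleton}.
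\end{proof}

We order the positions of $R^n$ lexicographically according to the tuple $(|\alpha|,\alpha_m,\dots,\alpha_1,j)$. This order refines the degree and is preserved by multiplication by monomials. On sets of small diameter it is induced by a linear function. Given an integer $B\geq2$, let
\begin{equation}\label{eq:z}
b=(B^m+1,B^m+B,\dots,B^m+B^{m-1}),\qquad z(\alpha,j)=n\langle b,\alpha\rangle+j.
\end{equation}

\begin{lemma}\label{lem:order}
If $v\in\Z^m$ and $0<|v|<B$, then $\langle b,v\rangle\neq0$. Moreover, $z$ is strictly increasing on any set of positions of $R^n$ of diameter less than $B$.
\end{lemma}

\begin{proof}
We have $\langle b,v\rangle=B^m\sum_lv_l+\sum_lv_lB^{l-1}$. Since $|v|<B$, this has the sign of $\sum_lv_l$ if $\sum_lv_l\neq0$, and the sign of the last nonzero entry of $v$ otherwise. Both statements follow.
\end{proof}

\section{Generalized weights}

In this section we define the codes that we study in the rest of the paper. We first carry over to several variables the generalized weights of~\cite{GS}, using one of the equivalent formulations given there.

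\begin{definition}
Let $\Cc\subseteq R^n$ be a code of rank $k$. For $1\leq r\leq k$, the $r$-th \textbf{generalized weight} of $\Cc$ is
$$d_r(\Cc)=\min\{|\supp(U)| : U\subseteq\Cc\text{ is an $\F$-subspace and }\rk(\langle U\rangle_R)\geq r\}.$$
\end{definition}

As in one variable, one has
\begin{equation}\label{eq:increasing}
\df(\Cc)=d_1(\Cc)<d_2(\Cc)<\dots<d_k(\Cc).
\end{equation}
Indeed, if we require the elements of $U$ to vanish at one position of $\supp(U)$, then the support shrinks and the rank drops by at most one. Hence a code of free distance $d$ needs at least $d+k-1$ positions to support a submodule of rank $k$. We look for MDS codes among those for which $d+k-1$ positions are enough.

\begin{definition}
Let $1\leq k\leq n$, $d\geq1$, and $M=d+k-1$. A \textbf{chain} is an increasing sequence of positions $(\alpha^{(s)},j_s)$ of $R^n$, for $0\leq s<M$, such that $j_s\equiv s\bmod n$. We denote by $\mu$ the largest degree of its positions. A chain is \textbf{adapted to $\delta$} if $d=S(\delta)$ and it consists of the $N$ positions of degree at most $\nu$, followed by $k-a$ positions of degree $\nu+1$. The \textbf{standard chain} for $\delta$ is formed by the $N+k-a$ smallest positions.
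\end{definition}

The standard chain is adapted to $\delta$. It has $\mu=\lceil\delta/k\rceil$ and $M<2N$.

Fix a chain and distinct elements $\lambda_0,\dots,\lambda_{M-1}\in\F$, which we call \textbf{locators}. For $0\leq i<k$ let
\begin{equation}\label{eq:rows}
g_i=\sum_{s=i}^{i+d-1}c_{i,s}\,x^{\alpha^{(s)}}e_{j_s},\qquad\text{where}\quad c_{i,s}=\prod_{\substack{i\leq s'\leq i+d-1\\ s'\neq s}}(\lambda_s-\lambda_{s'})^{-1}.
\end{equation}
From now on, $G$ denotes the matrix with rows $g_0,\dots,g_{k-1}$ and $\Cc$ denotes the module that they generate.

\begin{lemma}\label{lem:chain}
The following hold.
\begin{enumerate}
\item The vectors $g_i$ are an $\F$-basis of the space of all $\sum_sc_sx^{\alpha^{(s)}}e_{j_s}$ such that $\sum_sc_s\lambda_s^t=0$ for $0\leq t\leq d-2$.
\item $\Cc$ is free of rank $k$.
\item If $\df(\Cc)\geq d$, then $d_r(\Cc)=d+r-1$ for $1\leq r\leq k$.
\item If the chain is adapted to $\delta$, then $G$ has external degree $\delta$ and some maximal minor of $G$ has degree $\delta$. If in addition $\df(\Cc)\geq d$, then $\Cc$ is an MDS $(n,k,\delta)$ code.
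\end{enumerate}
\end{lemma}

\begin{proof}
The largest positions in the supports of $g_0,\dots,g_{k-1}$ are $k$ consecutive terms of the chain, so they lie in distinct coordinates. Therefore the largest terms of the nonzero summands of $\sum u_ig_i$ cannot cancel, for any $u_i\in R$. This proves 2.

The sum $\sum_sc_{i,s}\lambda_s^t$ is the coefficient of $y^{d-1}$ in the Lagrange interpolation of $y^t$ at $\lambda_i,\dots,\lambda_{i+d-1}$, hence it is zero for $t\leq d-2$. The space in 1. is the kernel of a Vandermonde matrix of rank $d-1$, so it has dimension $k$, and 1. follows.

The vectors $g_0,\dots,g_{r-1}$ generate a module of rank $r$ and occupy $d+r-1$ positions. Together with~\eqref{eq:increasing}, this gives 3.

In 4., the row $g_i$ ends with the term of index $N-a+i$ of the chain. Hence it has degree $\nu$ for $i<a$ and degree $\nu+1$ otherwise, and these degrees add up to $\delta$. The homogeneous parts of top degree of the rows have the same largest terms as the rows, so they are linearly independent over $R$. This gives a minor of degree $\delta$. The last claim is Lemma~\ref{lem:criterion}.
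\end{proof}

We now choose locators for which the parity checks are invariant under shifts. Given $\beta\in(\F^*)^m$ and $\gamma\in(\F^*)^n$, define
\begin{equation}\label{eq:locators}
\lambda(\alpha,j)=\gamma_j\beta^\alpha,\qquad\lambda_s=\lambda(\alpha^{(s)},j_s),\qquad P_t=(\beta_1^t,\dots,\beta_m^t).
\end{equation}
For a vector $c=(c_0,\dots,c_{n-1})$ of Laurent polynomials, let
$$\chi_t(c)=\sum_{\alpha,j}c_{\alpha,j}\lambda(\alpha,j)^t=\sum_j\gamma_j^t\,c_j(P_t).$$
Then $\chi_t(fc)=f(P_t)\chi_t(c)$ for every Laurent polynomial $f$. By Lemma~\ref{lem:chain}, if the $\lambda_s$ are distinct, then
\begin{equation}\label{eq:checks}
\chi_t(uG)=0\quad\text{for $0\leq t\leq d-2$ and every vector $u$ of Laurent polynomials.}
\end{equation}
For $m=1$, $\beta=\theta^n$, and $\gamma_j=\theta^j$, these are the Reed--Solomon checks used in~\cite{SGR}.

\begin{remark}
The cyclic order of the coordinates in a chain is what turns dimension into rank. For instance, on the positions of $e_0,x_1e_0,\dots,x_1^{M-1}e_0$ the same checks also leave a space of dimension $k$, but this space has rank one.
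\end{remark}

\begin{remark}
If $\F=\Q$ and the $\beta_l$ and $\gamma_j$ are distinct primes, then all positions have distinct locators. So~\eqref{eq:checks} and Vandermonde's determinant give $\df(\Cc)\geq d$. Over $\F_q$ this argument fails, since $(x_1^{q-1}-1)e_0$ has weight two and satisfies all the checks.
\end{remark}

The next example shows that over a finite field the conclusion can fail as well.

\begin{example}\label{ex:drop}
Let $\F=\F_7$, $m=1$, $(n,k,\delta)=(2,1,2)$, $\beta=2$, and $\gamma=(1,3)$. Then $d=6$ and the standard chain has the distinct locators $3^s$, for $0\leq s\leq5$. Up to a scalar, $G=(x^2+4x+2)(5,1)$. Therefore $(x-4)G=(x^3-1)(5,1)$ is a codeword of weight $4$. Notice that $G$ has rank zero at $P_0=1$.
\end{example}

We will see that such a drop of the rank is the only obstruction. The next lemma is the main step in avoiding it.

\begin{lemma}\label{lem:rank}
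Let $k<n$, let $B\geq2$ satisfy $B>2\mu$, and let $b$ be as in~\eqref{eq:z}. Let $\theta$ be transcendental over the prime field $\F_0$ of $\F$, and let $K$ be an algebraic closure of $\F_0(\theta)$. Define $G$ over $K$ by taking $\beta_l=\theta^{nb_l}$ and $\gamma_j=\theta^j$. Then $G(\xi^{nb_1},\dots,\xi^{nb_m})$ has rank $k$ for every $\xi\in K^*$.
\end{lemma}

\begin{proof}
Let $z_s=z(\alpha^{(s)},j_s)$. By Lemma~\ref{lem:order} we have $z_0<\dots<z_{M-1}$, and $\lambda_s=\theta^{z_s}$. Extend the $\theta$-adic valuation $v$ to $K$. For a real number $\sigma$, let $I_i(\sigma)$ be the set of indices $s\in\{i,\dots,i+d-1\}$ that minimize $v(c_{i,s})+\sigma z_s$. If $\sigma>\sigma'$, $s\in I_i(\sigma)$, and $s'\in I_i(\sigma')$, then $(\sigma-\sigma')(z_s-z_{s'})\leq0$, hence $s\leq s'$.

For $0\leq t\leq d-2$ we have $\sum_sc_{i,s}\theta^{tz_s}=0$, so $I_i(t)$ has at least two elements. Since only $d$ indices are available, this forces
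$$I_i(t)=\{i+d-2-t,\ i+d-1-t\}\quad\text{for }0\leq t\leq d-2.$$
For any other $\sigma$, the set $I_i(\sigma)$ is then a single index, which is determined by monotonicity. In all cases there is an integer $h$, depending on $\sigma$ but not on $i$, such that
$$\{i+h\}\subseteq I_i(\sigma)\subseteq\{i+h,i+h+1\}.$$

Let $\sigma=v(\xi)$. Multiply column $j$ of $G(\xi^{nb_1},\dots,\xi^{nb_m})$ by $\xi^j$. The entry in row $i$ and column $j$ becomes the sum of the terms $c_{i,s}\xi^{z_s}$ with $s\equiv j\bmod n$. Divide row $i$ by $c_{i,i+h}\xi^{z_{i+h}}$ and reduce modulo the maximal ideal of the valuation ring. With columns read modulo $n$, row $i$ now has a $1$ in column $i+h$, and it is zero outside the columns $i+h$ and $i+h+1$. Since $k<n$, the columns $h,h+1,\dots,h+k$ are distinct. Hence the submatrix on the columns $h,\dots,h+k-1$ is unitriangular.
\end{proof}

In order to specialize $\theta$, we express the rank condition by polynomials without denominators. For a set $J$ of $k$ coordinates, let $\Phi_J(x)$ be the determinant of the following $M\times M$ matrix. Its first $d-1$ rows are $(\lambda_s^t)_s$, for $0\leq t\leq d-2$. The other rows are indexed by $j\in J$, and row $j$ has the entry $x^{\alpha^{(s)}}$ in column $s$ if $j_s=j$, and zero otherwise. By Lemma~\ref{lem:chain}.1, if the locators are distinct, then for every point $P$
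\begin{equation}\label{eq:Phi}
\Phi_J(P)\neq0\quad\text{if and only if the columns of $G(P)$ indexed by $J$ are independent.}
\end{equation}

\section{Minimal codewords}

In one variable, generalized weights are realized by codewords of minimal support and of bounded degree, see~\cite[Section 4]{GS}. In this section we prove a bound of the same kind for the minimal codewords of suitable codes in several variables. It reduces the MDS property to finitely many conditions.

We denote by $\widetilde\Cc$ the module generated by a code $\Cc$ over the ring of Laurent polynomials. Since monomials do not affect weights, $\Cc$ and $\widetilde\Cc$ have the same free distance. A nonzero element of $\widetilde\Cc$ is \textbf{minimal} if its support is minimal with respect to inclusion among the supports of the nonzero elements of $\widetilde\Cc$.

\begin{lemma}\label{lem:minimal}
Let $k<n$ and let $\Cc$ be any code with generator matrix $G$. Assume that the maximal minors of $G$ have degree at most $\kappa$ and that their greatest common divisor is a monomial. If $c\in\widetilde\Cc$ is minimal, then $\supp(c)$ has diameter at most $2\kappa(\wt(c)-1)$.
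\end{lemma}

\begin{proof}
Let $c$ be a vector of Laurent polynomials such that $c=uG$ for a vector $u$ of rational functions. By Cramer's rule, the product of $u$ with any maximal minor of $G$ is a vector of Laurent polynomials. By unique factorization, so is $u$. Hence $c\in\widetilde\Cc$ if and only if all maximal minors of $\binom{G}{c}$ vanish. These are linear equations in the entries of $c$, whose coefficients are polynomials of degree at most $\kappa$.

Suppose that $c=c'+c''\in\widetilde\Cc$, where $c',c''\neq0$ and $|\alpha'-\alpha''|>2\kappa$ whenever $\alpha'$ is an exponent of $c'$ and $\alpha''$ is an exponent of $c''$. In each of the equations, the contributions of $c'$ and $c''$ have no monomial in common. Hence $c'\in\widetilde\Cc$ and $c$ is not minimal. Therefore any two positions of a minimal codeword are joined, within its support, by steps of length at most $2\kappa$.
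\end{proof}

We are ready to prove that our construction works over every large field.

\begin{theorem}\label{thm:large}
Let $k<n$ and fix a chain. There is a number $q_0$, which for fixed $m$ is bounded by a polynomial in $n$, $d$, and $\mu$, with the following property. Over every field $\F$ with more than $q_0$ elements there are locators such that $d_r(\Cc)=d+r-1$ for $1\leq r\leq k$, and the greatest common divisor of the maximal minors of $G$ is a monomial.

In particular, for all $m\geq1$, $k<n$, and $\delta\geq0$ there is an MDS $(n,k,\delta)$ code in $m$ variables over every sufficiently large field.
\end{theorem}

\begin{proof}
Let $\varrho=2k\mu d$ and $B=\varrho+2$. With $b$ as in~\eqref{eq:z}, we take $\beta_l=\theta^{nb_l}$ and $\gamma_j=\theta^j$, so that $\lambda(\alpha,j)=\theta^{z(\alpha,j)}$.

First regard $\theta$ as a variable and let $\Psi_J=\Phi_J(X^{b_1},\dots,X^{b_m})\in\F_0[\theta][X]$. Since $b_l\leq2B^m$, this polynomial has degree at most $D=2k\mu B^m$ in $X$ and at most $D'=d^2n(2\mu B^m+1)$ in $\theta$. By Lemma~\ref{lem:rank} and~\eqref{eq:Phi}, the $\Psi_J$ have no common root in $K^*$. Hence their greatest common divisor over $\F_0(\theta)$ is a power $X^w$, and $X^w=\sum_JA_J\Psi_J$ for some $A_J\in\F_0(\theta)[X]$ of degree at most $D$. This identity is a system of at most $2D+1$ linear equations in the coefficients of the $A_J$. By Cramer's rule, there are a nonzero $\rho\in\F_0[\theta]$ of degree at most $(2D+1)D'$ and $A'_J\in\F_0[\theta][X]$ such that
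\begin{equation}\label{eq:bezout}
\rho(\theta)X^w=\sum_JA'_J\Psi_J.
\end{equation}

Let $W=n(2\varrho B^m+1)$ and $q_0=1+(2D+1)D'+W^2$. If $|\F|>q_0$, we can choose $\theta\in\F^*$ such that $\rho(\theta)\neq0$ and $\theta^i\neq1$ for $1\leq i\leq W$. On a set of positions of diameter at most $\varrho$, the values of $z$ are distinct by Lemma~\ref{lem:order}, and they differ by at most $W$. Hence the locators are distinct on any such set. This applies to the chain, so $G$ is defined.

By~\eqref{eq:Phi} and~\eqref{eq:bezout}, the matrix $G(X^{b_1},\dots,X^{b_m})$ has rank $k$ for every nonzero $X$ in the algebraic closure of $\F$. Let $f$ be a common divisor of the maximal minors of $G$. Since $\deg(f)\leq k\mu$ and $2k\mu<B$, the polynomial $f(X^{b_1},\dots,X^{b_m})$ has as many terms as $f$, by Lemma~\ref{lem:order}. It has no nonzero root, so $f$ has a single term.

Suppose that $\widetilde\Cc$ contains a nonzero vector of weight less than $d$. Then it contains a minimal one $c$. By Lemma~\ref{lem:minimal}, $\supp(c)$ has diameter at most $\varrho$, so its positions have distinct locators. Now~\eqref{eq:checks} and Vandermonde's determinant give $c=0$, a contradiction. Thus $\df(\Cc)\geq d$ and we conclude by Lemma~\ref{lem:chain}. For the last statement, use the standard chain.
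\end{proof}

As in one variable~\cite{RS}, it follows that a general code is MDS.

\begin{corollary}
Let $\F$ be algebraically closed and let $k<n$. Consider the affine space of $k\times n$ matrices over $R$ with $a$ rows of degree at most $\nu$ and $k-a$ rows of degree at most $\nu+1$. The matrices which generate an MDS $(n,k,\delta)$ code contain a nonempty Zariski open subset.
\end{corollary}

\begin{proof}
Let $G_0$ be the matrix given by Theorem~\ref{thm:large} for the standard chain, and let $d=S(\delta)$. Homogenize the maximal minors of a matrix $G$ in our space to forms of degree $\delta$. The matrices for which these forms all vanish or have a nonconstant common factor are a closed set $Z$, since the image of a projective variety is closed. The first $k$ columns of $G_0(0)$ are triangular and invertible, and some maximal minor of $G_0$ has degree $\delta$. Together with Theorem~\ref{thm:large}, this shows that $G_0\notin Z$.

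Suppose that $G\notin Z$ generates a code of free distance less than $d$. By Lemma~\ref{lem:minimal}, after a shift there is a nonzero vector $uG$ of weight less than $d$ whose support lies in a finite set that does not depend on $G$. By Cramer's rule, the same is true of the support of $u$. Thus one of finitely many linear systems in the coefficients of $u$ has a nonzero solution. This is a closed condition on $G$, which $G_0$ does not satisfy. Outside of it and of $Z$, the free distance is at least $S(\delta)$. The external degree is at most $\delta$, hence exactly $\delta$ because $S$ is increasing, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{MDS codes over small fields}

The bound on the field size in Theorem~\ref{thm:large} has an exponent that grows with $m$. In this section we remove the dependence on $m$, for fields whose multiplicative group has a suitable subgroup. The locators will now repeat within short distances. The next proposition shows that this does no harm, provided that the phenomenon of Example~\ref{ex:drop} does not occur.

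\begin{proposition}\label{prop:retaining}
Let $H\subseteq\F_q^*$ be a subgroup. In~\eqref{eq:locators}, let $\beta\in H^m$ and let $\gamma_0,\dots,\gamma_{n-1}$ lie in distinct cosets of $H$. Assume that the locators of the chain are distinct and that $G(P_t)$ has rank $k$ for $0\leq t\leq d-2$. Then $\df(\Cc)\geq d$.
\end{proposition}

\begin{proof}
For a vector $\iota$ of nonnegative integers, let $D_\iota$ be the linear operator on $R$ which multiplies $x^\alpha$ by $\prod_l\binom{\alpha_l}{\iota_l}$. This is $x^\iota$ times a Hasse derivative. Hence $D_\iota(fg)=\sum_{\iota'+\iota''=\iota}D_{\iota'}(f)D_{\iota''}(g)$, and the order of vanishing of $f\neq0$ at a point $P\in(\F_q^*)^m$ is the least $|\iota|$ such that $(D_\iota f)(P)\neq0$.

Let $c=uG\neq0$ and let $r$ be the least order of vanishing of an entry of $c$ at one of the points $P_t$, $t\in\Z$. Choose $\iota$ with $|\iota|=r$, an integer $t_0$, and a coordinate $j$ such that $c'=D_\iota c$ satisfies $c'_j(P_{t_0})\neq0$. Clearly $\supp(c')\subseteq\supp(c)$.

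Let $0\leq t\leq d-2$. Some maximal minor of $G$ does not vanish at $P_t$. By Cramer's rule, the entries of $u$ vanish to order at least $r$ at $P_t$. The product rule then gives $c'(P_t)=(D_\iota u)(P_t)\,G(P_t)$, and therefore
$$\chi_t(c')=\sum_i(D_\iota u_i)(P_t)\,\chi_t(g_i)=0.$$

For $\lambda\in\F_q^*$, let $y_\lambda$ be the sum of the coefficients of $c'$ at the positions with locator $\lambda$. We have shown that $\sum_\lambda y_\lambda\lambda^t=0$ for $0\leq t\leq d-2$. The positions with locator in $\gamma_jH$ are exactly those in coordinate $j$, so
$$\sum_{\lambda\in\gamma_jH}y_\lambda\lambda^{t_0}=\gamma_j^{t_0}c'_j(P_{t_0})\neq0.$$
Hence the $y_\lambda$ are not all zero. By Vandermonde's determinant at least $d$ of them are nonzero, so $\wt(c)\geq\wt(c')\geq d$.
\end{proof}

\begin{theorem}\label{thm:small}
Let $k<n$ and fix a chain. Suppose that $q-1=n'L$, where $n'$ and $L$ are integers with $n'\geq n$ and $L\geq(\mu+1)M^3/2$. Then there are locators in $\F_q$ such that $d_r(\Cc)=d+r-1$ for $1\leq r\leq k$.
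\end{theorem}

\begin{proof}
Regard $\beta$ and $\gamma$ as variables. Let $0\leq t\leq d-2$. By Lemma~\ref{lem:rank} with $\xi=\theta^t$ and by~\eqref{eq:Phi}, there is a set $J_t$ such that $\Phi_{J_t}(P_t)$ is a nonzero polynomial in $\beta$ and $\gamma$ over the prime field. Each $\lambda_s$ has degree at most $\mu+1$, so this polynomial has degree at most $(\mu+1)\binom{d-1}{2}+k\mu t$. Hence
$$\Pi=\prod_{s<s'}(\lambda_s-\lambda_{s'})\prod_{t=0}^{d-2}\Phi_{J_t}(P_t)$$
is a nonzero polynomial, and
$$\deg(\Pi)\leq(\mu+1)\left(\binom{M}{2}+M\binom{d-1}{2}\right)\leq(\mu+1)\frac{M(M-1)^2}{2}<L.$$
Let $H\subseteq\F_q^*$ be the subgroup of order $L$ and choose $n$ distinct cosets $H_0,\dots,H_{n-1}$. Since $\deg(\Pi)<L$, there is a point of $H^m\times H_0\times\dots\times H_{n-1}$ at which $\Pi$ does not vanish. We conclude by Proposition~\ref{prop:retaining} and Lemma~\ref{lem:chain}.
\end{proof}

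\begin{corollary}\label{cor:small}
Let $m\geq1$, $k<n$, $\delta\geq0$, and let $p$ be a prime. There is an MDS $(n,k,\delta)$ code in $m$ variables over a field $\F_q$ of characteristic $p$ with
$$q\leq8p^2n^2\left(\lceil\delta/k\rceil+1\right)N^3.$$
\end{corollary}

\begin{proof}
Use the standard chain and let $L_0=(\mu+1)M^3$. Let $Q\leq pn$ be the least power of $p$ greater than $n$. Let $q$ be the least power of $Q$ such that $L=(q-1)/(Q-1)\geq L_0$. Then $q\leq Q^2L_0$, and Theorem~\ref{thm:small} applies with $n'=Q-1$.
\end{proof}

Since $n\geq2$, both $n$ and $\lceil\delta/k\rceil+1$ are at most $N$, and $N<2S(\delta)$. So the field size in Corollary~\ref{cor:small} is polynomial in $S(\delta)$, with an absolute exponent. In general it cannot be less than linear.

\begin{proposition}
If $a\geq2$ and there is an MDS $(n,k,\delta)$ code over $\F_q$, then $q\geq S(\delta)$.
\end{proposition}

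\begin{proof}
Let $d=S(\delta)$. By Theorem~\ref{thm:singleton} there is a block code over $\F_q$ of length $N$, dimension $a$, and minimum distance $d=N-a+1$. Shortening gives a code of length $d+1$, dimension $2$, and minimum distance $d$. The columns of its generator matrix are distinct points of the projective line, hence $d+1\leq q+1$.
\end{proof}

\begin{question}
For fixed $m$ and fixed rate $k/n<1$, do MDS codes exist over fields of size $O(N)$?
\end{question}

\section{Codes of full rank}

This section is devoted to the case $k=n$. Here the rank of $G$ drops at every point $P_t$ with $0\leq t\leq d-2$, so the previous arguments do not apply. In one variable the obstruction is real.

\begin{proposition}\label{prop:onevariable}
If $m=1$ and $\delta\geq2$, then there is no MDS $(n,n,\delta)$ code over a finite field.
\end{proposition}

\begin{proof}
Here $S(\delta)=\delta+1\geq3$. If $G$ is a generator matrix, then $\F_q[x]/(\det G)$ is finite, so $\det G$ divides $x^i-x^{i'}$ for some $i\neq i'$. Since $(\det G)e_0$ is a codeword, so is $(x^i-x^{i'})e_0$.
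\end{proof}

From now on let $k=n$, $m\geq2$, and $d=S(\delta)\geq3$. This means that either $\nu\geq1$, or $\nu=0$ and $2\leq\delta<n$. If $\nu\geq1$ we use the standard chain. Its positions of degree $\nu+1$ are those of $x_1^{\nu+1}e_j$ for $j<\delta-n\nu$. If $\nu=0$ we use the standard chain with its last position, that of $x_1e_{\delta-1}$, replaced by the position of $x_2e_{\delta-1}$. In both cases the chain is adapted to $\delta$.

We replace~\eqref{eq:locators} by the additive locators
$$\lambda(\alpha,j)=\langle\eta,\alpha\rangle+\varepsilon_j,\qquad\lambda_s=\lambda(\alpha^{(s)},j_s),$$
where $\eta$ and $\varepsilon$ are vectors of length $m$ and $n$. Let $A(\eta,\varepsilon)$ be the matrix with $M$ columns and with the following rows: the $d-1$ rows $(\lambda_s^t)_s$ for $0\leq t\leq d-2$, the $n$ indicator vectors of the sets $\{s:j_s=j\}$, and the $m$ rows $(\alpha^{(s)}_l)_s$ for $1\leq l\leq m$.

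\begin{lemma}\label{lem:jacobian}
There are $\eta\in\Q^m$ and $\varepsilon\in\Q^n$ such that $A(\eta,\varepsilon)$ has rank $M$.
\end{lemma}

\begin{proof}
Let $v_1,v_2$ be the first two unit vectors of $\Z^m$. Let $\ell_j$ be the largest integer such that $(\ell_jv_1,j)$ is in the chain, let $o_j=\ell_0+\dots+\ell_{j-1}$, and map the chain to $\Z^m$ by
$$\psi(\alpha,j)=\alpha+o_jv_1.$$
This map identifies $(\ell_jv_1,j)$ with $(0,j+1)$ for $0\leq j\leq n-2$, and these $n-1$ identifications generate its fibers. Indeed, if $\nu\geq1$, then the first entry of $\psi(\alpha,j)$ lies between $o_j$ and $o_j+\ell_j$, and it equals $o_j+\ell_j$ only for $\alpha=\ell_jv_1$. If $\nu=0$, the claim is clear from the description of the chain. Hence the image $E$ of $\psi$ has $M-(n-1)=d$ points.

We claim that there is a nonzero $w\in\Z^m$ such that exactly one pair $\{Q,Q'\}\subseteq E$ has a nonzero difference parallel to $w$. If $\nu=0$, then $E=\{0,v_1,\dots,(\delta-1)v_1,(\delta-1)v_1+v_2\}$ and we take $w=v_2$. If $\nu\geq1$, choose $0\leq i<\nu$ with $\delta-i\equiv1\bmod\nu$ and let $w=(\delta-i)v_1-\nu v_2$, which is a primitive vector. The second entries of the points of $E$ lie between $0$ and $\nu$, and the value $\nu$ is taken only at the points $o_jv_1+\nu v_2$. Hence a pair as above consists of one of these points and of $(o_j+\delta-i)v_1$. The multiples of $v_1$ in $E$ are $0,v_1,\dots,\delta v_1$. So $(o_j+\delta-i)v_1\in E$ if and only if $o_j\leq i$. As $o_j\geq\nu$ for $j\geq1$, this happens only for $j=0$, and the claim is proved.

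Choose $\eta\in\Q^m$ orthogonal to $w$ and to no difference of points of $E$ that is not parallel to $w$. Let $\varepsilon_j=o_j\eta_1$. Then $\lambda=\langle\eta,\psi\rangle$ takes exactly $d-1$ values on the chain.

Let $y\in\Q^M$ be in the kernel of $A(\eta,\varepsilon)$. By Vandermonde's determinant, $y$ sums to zero on each fiber of $\lambda$. Hence it sums to zero on each fiber of $\psi$, except possibly on the fibers of $Q$ and $Q'$, where the sums are $\kappa$ and $-\kappa$ for some $\kappa$. The entries of $\psi$ are linear combinations of the last $n+m$ rows of $A$, so $\kappa(Q-Q')=0$ and $\kappa=0$. Therefore
$$y=\sum_{j=0}^{n-2}\kappa_j\left(\mathbf 1_{(\ell_jv_1,j)}-\mathbf 1_{(0,j+1)}\right)$$
for some $\kappa_j\in\Q$, where $\mathbf 1_\omega$ is the unit vector of the position $\omega$. The indicator rows now give $\kappa_0=0$, $\kappa_1=\kappa_0$, and so on. Thus $y=0$.
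\end{proof}

\begin{theorem}\label{thm:full}
Let $m\geq2$, $k=n$, and $S(\delta)\geq3$. For every sufficiently large prime $p$ and every sufficiently large power $q$ of $p$, there is an MDS $(n,n,\delta)$ code in $m$ variables over $\F_q$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:jacobian}, some $M\times M$ minor $\Xi\in\Z[\eta,\varepsilon]$ of $A$ is a nonzero polynomial. Let $p>\max\{d,\mu\}$ be a prime such that $\Xi\not\equiv0\bmod p$. For $q$ a large power of $p$, we can choose $\eta\in\F_q^m$ and $\varepsilon\in\F_q^n$ such that $\Xi(\eta,\varepsilon)\neq0$ and the $m+n$ entries of $\eta$ and $\varepsilon$ are linearly independent over $\F_p$. We call a position \textbf{reduced} if the entries of its exponent lie between $0$ and $p-1$. Distinct reduced positions have distinct locators. The positions of the chain are reduced, so $G$ is defined by~\eqref{eq:rows}. By Lemma~\ref{lem:chain}, it suffices to prove that $\df(\Cc)\geq d$.

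We first construct a formal curve on which all codewords vanish. Consider the $n$ equations $G(x)h^T=0$ in the unknowns $x_1,\dots,x_m,h_0,\dots,h_{n-1}$. Let $E(\tau)=\sum_{t=0}^{d-2}\tau^t/t!$, so that $E(y\tau)E(y'\tau)\equiv E((y+y')\tau)\bmod\tau^{d-1}$. If we substitute $x_l=E(\eta_l\tau)$ and $h_j=E(\varepsilon_j\tau)$, then the left hand side of the $i$-th equation is congruent modulo $\tau^{d-1}$ to
$$\sum_sc_{i,s}E(\lambda_s\tau)=\sum_{t=0}^{d-2}\frac{\tau^t}{t!}\sum_sc_{i,s}\lambda_s^t=0.$$
At $\tau=0$ all the unknowns are equal to $1$. The $i$-th row of the Jacobian matrix at this point is obtained by applying the last $n+m$ rows of $A$ to the coefficient vector of $g_i$. These coefficient vectors are a basis of the kernel of the first $d-1$ rows of $A$, and $A$ is injective. So the Jacobian matrix has rank $n$. By Hensel's lemma there are power series $x_l(\tau),h_j(\tau)\in\F_q[[\tau]]$ such that
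$$G(x(\tau))h(\tau)^T=0,\qquad x_l(\tau)\equiv E(\eta_l\tau),\qquad h_j(\tau)\equiv E(\varepsilon_j\tau)\pmod{\tau^{d-1}}.$$
Hence $\Cc$ is contained in the module $\mathcal K=\{c\in R^n:\sum_jc_j(x(\tau))h_j(\tau)=0\}$.

For a reduced position $(\alpha,j)$, let $\varphi_{\alpha,j}=x(\tau)^\alpha h_j(\tau)$. For $t\leq d-2$, its $t$-th derivative at $\tau=0$ is $\lambda(\alpha,j)^t$. Therefore the Wronskian of any set of at most $d-1$ of these series has a nonzero Vandermonde determinant as its constant term. Since the elements of $\F_q[[\tau^p]]$ have derivative zero, any such set is linearly independent over $\F_q[[\tau^p]]$.

Suppose that $\mathcal K$ contains a nonzero vector of weight less than $d$, and let $c$ be one of least degree. Group the terms of $c$ according to their coordinate and to their exponent modulo $p$. Since $\F_q$ is perfect, we obtain
$$c=\sum_{(\alpha,j)\text{ reduced}}f_{\alpha,j}^{\,p}\,x^\alpha e_j,\qquad f_{\alpha,j}\in R,\qquad\sum_{\alpha,j}\wt(f_{\alpha,j})=\wt(c)<d.$$
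Then $\sum f_{\alpha,j}(x(\tau))^p\varphi_{\alpha,j}=0$. This sum has at most $d-1$ nonzero summands and its coefficients lie in $\F_q[[\tau^p]]$, so $f_{\alpha,j}(x(\tau))=0$ for all $(\alpha,j)$. Let $f$ be one of the nonzero polynomials $f_{\alpha,j}$. It vanishes at $x(\tau)$, so it is not constant. Thus $fe_0\in\mathcal K$ has weight less than $d$ and
$$\deg(fe_0)<p\deg(f)\leq\deg(c).$$
This contradicts the choice of $c$. Therefore $\df(\Cc)\geq d$.
\end{proof}

We can now give a complete answer to the existence problem.

\begin{theorem}[Existence of MDS codes]\label{thm:main}
Let $m\geq1$, $1\leq k\leq n$, and $\delta\geq0$. There is an MDS $(n,k,\delta)$ convolutional code in $m$ variables over some finite field if and only if $k<n$, or $m\geq2$, or $\delta\leq1$.
\end{theorem}

\begin{proof}
For $k<n$ apply Theorem~\ref{thm:large}. Let $k=n$ and $d=S(\delta)$. If $d\leq2$, use the standard chain with any distinct locators. For $d=1$ there is nothing to prove. For $d=2$ the coefficients of each $g_i$ sum to zero, hence so do the coefficients of every codeword, and $\df(\Cc)\geq2$. This covers the case $m=1$, $\delta\leq1$. If $d\geq3$, we conclude by Theorem~\ref{thm:full} for $m\geq2$ and by Proposition~\ref{prop:onevariable} for $m=1$.
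\end{proof}

The case $k=n=1$ concerns the shortest polynomial in an ideal, a problem studied for determinantal ideals in~\cite{KW,DKW}. Every nonzero polynomial in one variable over a finite field divides a binomial. In two or more variables the opposite extreme occurs.

\begin{corollary}
For all $m\geq2$ and $\delta\geq0$ there are a finite field $\F_q$ and a polynomial $g\in\F_q[x_1,\dots,x_m]$ of degree $\delta$ such that every nonzero multiple of $g$ has at least $\binom{\delta+m}{m}$ terms.
\end{corollary}

Our proof of Theorem~\ref{thm:full} requires the characteristic to be large with respect to the parameters, while for $k<n$ no such restriction is needed.

\begin{question}
Let $m\geq2$. Do MDS $(n,n,\delta)$ codes exist over finite fields of every characteristic?
\end{question}

\begin{thebibliography}{10}

\bibitem{ALPS}
Z.~Abreu, J.~Lieb, R.~Pinto, and R.~Sim\~oes.
\newblock Optimal multidimensional convolutional codes.
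\newblock Preprint available at \url{https://arxiv.org/abs/2603.24546}, 2026.

\bibitem{CNPP12}
J.-J. Climent, D.~Napp, C.~Perea, and R.~Pinto.
\newblock A construction of {MDS} {2D} convolutional codes of rate $1/n$ based on superregular matrices.
\newblock {\em Linear Algebra and its Applications}, 437:766--780, 2012.

\bibitem{CNPP16}
J.-J. Climent, D.~Napp, C.~Perea, and R.~Pinto.
\newblock Maximum distance separable {2D} convolutional codes.
\newblock {\em IEEE Transactions on Information Theory}, 62(2):669--680, 2016.

\bibitem{Der}
H.~Derksen.
\newblock A {S}kolem--{M}ahler--{L}ech theorem in positive characteristic and finite automata.
\newblock {\em Inventiones Mathematicae}, 168:175--224, 2007.

\bibitem{DKW}
J.~Draisma, T.~Kahle, and F.~Wiersig.
\newblock No short polynomials vanish on bounded rank matrices.
\newblock {\em Bulletin of the London Mathematical Society}, 55, 2023.

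\bibitem{FV}
E.~Fornasini and M.~E. Valcher.
\newblock Algebraic aspects of two-dimensional convolutional codes.
\newblock {\em IEEE Transactions on Information Theory}, 40(4):1068--1082, 1994.

\bibitem{GS}
E.~Gorla and F.~Salizzoni.
\newblock Generalized weights of convolutional codes.
\newblock Preprint, arXiv, July 2022.

\bibitem{Jus}
J.~Justesen.
\newblock New convolutional code constructions and a class of asymptotically good time-varying codes.
\newblock {\em IEEE Transactions on Information Theory}, 19(2):220--225, 1973.

\bibitem{KW}
T.~Kahle and F.~Wiersig.
\newblock Short polynomials in determinantal ideals.
\newblock Preprint available at \url{https://arxiv.org/abs/2109.00578}, 2021.

\bibitem{Mas}
D.~W. Masser.
\newblock Mixing and linear equations over groups in positive characteristic.
\newblock {\em Israel Journal of Mathematics}, 142:189--204, 2004.

\bibitem{MCJ}
J.~L. Massey, D.~J. Costello, and J.~Justesen.
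\newblock Polynomial weights and code constructions.
\newblock {\em IEEE Transactions on Information Theory}, 19(1):101--110, 1973.

\bibitem{RS}
J.~Rosenthal and R.~Smarandache.
\newblock Maximum distance separable convolutional codes.
\newblock {\em Applicable Algebra in Engineering, Communication and Computing}, 10:15--32, 1999.

\bibitem{RY}
J.~Rosenthal and E.~V. York.
\newblock On the generalized {H}amming weights of convolutional codes.
\newblock {\em IEEE Transactions on Information Theory}, 43(1):330--335, 1997.

\bibitem{SGR}
R.~Smarandache, H.~Gluesing-Luerssen, and J.~Rosenthal.
\newblock Constructions of {MDS}-convolutional codes.
\newblock {\em IEEE Transactions on Information Theory}, 47(5):2045--2049, 2001.

\bibitem{We}
P.~A. Weiner.
\newblock {\em Multidimensional convolutional codes}.
\newblock PhD thesis, University of Notre Dame, 1998.

\end{thebibliography}
\end{document}
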